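\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bx}{\mathrm{Box}}

\title{Optimal descriptions of the directed tile assembly systems at temperature $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper determines, up to constant factors, how large a semilinear description of the output of a directed tile assembly system at temperature $1$ has to be. In this model, square tiles whose types belong to a finite set $T$ attach one by one to a finite seed $\sigma$, and one matching side is enough for a tile to attach. The system is directed when it has only one terminal assembly.

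Doty, Patitz and Summers \cite{DPS} proved, under a pumping hypothesis, that this assembly is a finite union of linear sets. Meunier, Regnault and Woods \cite{MRW} proved a pumping lemma for paths of width at least $(8|T|)^{4|T|+1}(5|\sigma|+6)$. From it, Meunier and Regnault \cite{MR} obtained an unconditional classification into bi-periodic, simply periodic and aperiodic assemblies (see also \cite{DHJ}). Their description of the bi-periodic assemblies is polynomial. In the two other cases, the size of the description is controlled only through repeated uses of the exponential bound. Later, Ivanov and Regnault \cite{IR} proved that a \emph{finite} terminal assembly has width and height at most $7|\sigma|+58|T|+30$.

We prove bounds of the right order for all terminal assemblies, finite or not. If the seed has radius $s$, then $O((|T|+s)^2)$ linear sets are enough, their origins are at distance $O(|T|+s)$ from the seed, and their periods have norm at most $|T|$. The first two bounds are optimal up to a constant factor and the third one is exactly optimal (Appendix~\ref{app}). The finite case gives back the theorem of \cite{IR}, with an unspecified constant. We do not obtain the best constants, and we do not treat non-directed systems, where finite assemblies of width $|T|\log|T|$ are possible \cite{MR19}.

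The main step is a pumping lemma with a linear bound. The proofs use none of the theorems above, but they borrow several ideas. Copying a path between two visible glues and choosing rightmost paths come from \cite{MW,MRW}. Protecting a hidden glue by a long branch of the assembly comes from \cite{IR}. The analysis of what grows on a periodic path follows \cite{DPS,MR}.

\section{Definitions and main theorems}

The abscissa of a tile $a$ is $x(a)$. Norms and distances refer to the maximum norm, and $\Bx(R)=[-R,R]^2$. We write $n=|T|$. All constants hidden by $O(\cdot)$ are absolute. We freely use the Jordan curve theorem for polygonal curves, either closed or ending in two rays.

\subsection{Abstract tile assembly model}

A \emph{tile} is a position of $\Z^2$ together with a type of $T$. Two tiles at adjacent positions \emph{bind} if their facing sides carry the same glue, of positive strength. An \emph{assembly} is a set of tiles with distinct positions. We view it as a plane graph whose edges are the bonds. Components, cycles and blocks (bridges or maximal $2$-connected subgraphs) refer to this graph.

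A system $(T,\sigma,1)$ starts from a finite connected assembly $\sigma$ and repeatedly adds, at an empty position, a tile which binds to a tile already present. An assembly obtained in this way, possibly in the limit, is \emph{terminal} if nothing can be added to it. A \emph{directed} system has a unique terminal assembly $\alpha$, which therefore contains every tile that can ever be placed.

An assembly $\beta$ is \emph{$v$-periodic} if $v\neq0$ and $\beta+v=\beta$. A \emph{linear set} is a set of tiles $\{a+kv+\ell u: k,\ell\in\N\}$. The tile $a$ is its \emph{origin} and the vectors $u,v$, which may be null, are its \emph{periods}.

In the next two theorems, $\alpha$ is the terminal assembly of a directed system $(T,\sigma,1)$ with $n$ tile types and $\sigma\subset\Bx(s)$.

\begin{theorem}[Description of the terminal assemblies]\label{th:main}
The assembly $\alpha$ is the union of $O((n+s)^2)$ linear sets whose origins are in $\Bx(O(n+s))$ and whose periods have norm at most $n$. In particular, if $\alpha$ is finite then $\alpha\subset\Bx(O(n+s))$.
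\end{theorem}

\begin{theorem}[Description far from the seed]\label{th:far}
For some $R=O(n+s)$, every component of $\alpha\setminus\Bx(R)$ is a component of $\beta\setminus\Bx(R)$ for some $v$-periodic assembly $\beta$ with $\|v\|\le n$.
\end{theorem}

\subsection{Paths}

A \emph{walk} is a sequence of tiles, each binding to the next. A \emph{path} is a walk with distinct positions. It need not belong to any given assembly. Two objects \emph{meet} if they share a position. The \emph{backtracking} of a walk is the maximum of $x(a)-x(b)$ over its tiles $a$ and $b$ with $a$ no later than $b$. In an assembly $\gamma$, an \emph{ear} of a subgraph $\Gamma$ is a path of $\gamma$ which joins two distinct tiles of $\Gamma$ and has no other tile and no edge in $\Gamma$.

A \emph{step} is a directed edge, from its \emph{tail} to its \emph{head}. Its \emph{label} consists of its direction and the type of its head, so there are $4n$ labels. We write $\Pi[a,b]$ for the part of $\Pi$ between $a$ and $b$, where a step stands for its head. If a walk $W$ starts with a step $d$ and $b$ is a step with the same label, the \emph{copy of $W$ at $b$} is $b$ followed by the corresponding translate of the rest of $W$.

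\begin{observation}\label{obs:word}
Let $P$ be a path from a step $b$ to a step $d$ with the same label, and let $P^\infty$ be the walk which repeats $P$ forever. Let $U$ start with $d$. If the copy of $U$ at $b$ leaves $PU$ on one side, then the copy of $P^\infty$ at $d$ leaves $U$ on the other side.
\end{observation}

\begin{proof}
Read the walks as words of labels. The longest common prefix of $U$ and $PU$, followed by the next label of $PU$, is a prefix of $P^\infty$.
\end{proof}

\subsection{Intersections}

The pumping lemma will be applied to $\alpha$ and to pieces of periodic assemblies. The next definition covers both.

\begin{definition}
A \emph{guarded assembly of radius $s$} consists of a connected assembly $\gamma$, a \emph{root} $r\in\gamma$, and a set $K$ of positions, connected in the grid, disjoint from $\gamma$ and adjacent to $r$, with $K\cup\{r\}\subset\Bx(s)$. The \emph{guards} of $a\in\gamma$ are the positions of $K$ and the tiles other than $a$ which lie on every path of $\gamma$ from $r$ to $a$. We require that a tile which binds to $a$ and is not in $\gamma$ has the position of a guard of $a$.
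\end{definition}

Each component of $\alpha\setminus\sigma$ is guarded, with $K$ the domain of $\sigma$ and $r$ any of its tiles bound to $\sigma$. Indeed, if $t$ binds to $a$ and is not at the position of a guard of $a$, we can grow a path to $a$ which avoids this position and then place $t$.

\begin{observation}\label{obs:copy}
Let $W$ be a walk starting at $a\in\gamma$ which never puts two different tiles at the same position. If $W\not\subset\gamma$, then its first tile outside $\gamma$ has the position of a guard of $a$.
\end{observation}

\begin{proof}
This tile has the position of a guard of the previous tile. That guard is not on $W$, so it is a guard of $a$.
\end{proof}

In particular, a path which follows a path of $\gamma$ issued from $r$ can leave it only by taking another direction, to the left or to the right.

\subsection{Pumping a path}

Let $\gamma_R$ be the component of $r$ in $\gamma\cap\Bx(R)$.

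\begin{definition}
A \emph{pump} for $Z\in\gamma$ consists of a vector $v\ne0$ and a path $PQ$ of $\gamma$, where $P$ goes from a tile $y-v$ to $y$, $Q$ goes from $y$ to $Z$, and $P+kv\subset\gamma$ for all $k\in\N$. A \emph{ladder} consists of a vector $v\neq0$ and a finite $2$-connected graph $F$ which shares an edge with $F+v$, such that $F+kv\subset\gamma$ for all $k\in\N$.
\end{definition}

\begin{theorem}[Linear pumping lemma]\label{th:pump}
There is a constant $\kappa$ with the following property. Let $\gamma$ be a guarded assembly of radius $s$, let $R=\kappa(n+s)$ and let $Z\in\gamma\setminus\gamma_R$. Then there is a pump for $Z$ with $P\subset\gamma_R$, or a ladder contained in a block which meets $\gamma_R$.
\end{theorem}

\section{Proof of the main theorems}

From now on, $m=n+s$.

\subsection{Proof of the pumping lemma}

Let $R_1$ be a large constant multiple of $m$ and let $R=20R_1$. The quantities $\delta$, $w$ and $L$ defined below do not depend on $R_1$. Throughout this subsection we suppose, for a contradiction, that neither conclusion of Theorem~\ref{th:pump} holds.

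The paths from $r$ to $Z$ all traverse the same blocks $B_1,B_2,\ldots$ Let $g_{i-1}$ and $g_i$ be the \emph{entry} and the \emph{exit} of $B_i$, with $g_0=r$. Let $z^*$ be the first $g_i$ outside $\Bx(R_1)$, or $Z$ if there is none. Let $H$ be the union of the blocks between $r$ and $z^*$.

\subsubsection{Study of the cycles}

We first show that the blocks of $H$ are made of small faces. This will keep the cycles of $\gamma$ under control.

\begin{lemma}\label{lem:faces}
There is $\delta=O(n)$ such that each block $B_i$ of $H$ has the following properties.
\begin{enumerate}
\item Every face of $B_i$ not containing $K$ has a boundary of diameter at most $\delta$.
\item $B_i$ is within distance $\delta$ of the smallest rectangle containing $K,g_0,\ldots,g_{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $i$, so the entry $g$ of $B=B_i$ is in $\gamma_{R_1+\delta}$. We may assume that $B$ is $2$-connected. Apart from $g$, the guards of its tiles are in the face containing $K$. Let $\Phi$ be another face whose boundary is a cycle $C$. Orient $C$ with $\Phi$ on its left; the other orientation is symmetric. As $B$ is a block, $C$ has no ear in $\Phi$. By Observation~\ref{obs:copy}:
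\begin{quote}
$(*)$ a path which leaves $C$ into $\Phi$ can next meet $C$ only at $g$.
\end{quote}

For each label, consider the leftmost direction taken by $C$ after a step with this label. A step whose head is not $g$ is \emph{exceptional} if $C$ takes another direction after it. At such a step, copy $C$ from a step which is followed by the leftmost direction. The copy enters $\Phi$ and eventually comes back to the tail of the step, so by $(*)$ it runs in $\Phi$ up to $g$. Two such branches are disjoint, since otherwise they would contain an ear. As $g$ has only two sides unused by $C$, there are at most two exceptional steps, and none if $g\notin C$. Away from them and from $g$, each label of $C$ determines the next direction, and hence the next label by Observation~\ref{obs:copy}.

If $g\notin C$, the labels of $C$ are periodic with period at most $4n$. A period has zero displacement, so it is the whole cycle.

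Suppose now that $g\in C$ and that $C$ reaches distance $D$ from $g$, where $D$ is a large multiple of $n$. Follow $C$ from $g$ until this happens. The exceptional steps cut this arc into at most three parts, and one of them increases the distance to $g$ by at least $D/3-1$. After at most $4n$ steps this part is periodic, with a displacement $u\ne0$ per period, and stays within distance $4n$ of points $p+ku$. Continue it periodically forever. A self-intersection would involve two periods at most $8n/\|u\|$ apart, and would already occur on $C$. Thus the continuation is a path. It never meets $g$, because the distance from $g$ to $p+ku$ is convex in $k$ and has already increased by much more than $n$. So it leaves $C$ into $\Phi$ at an exceptional step. By $(*)$ it stays in $\Phi$ forever, and it is contained in $\gamma$.

This is absurd if $\Phi$ is bounded. Otherwise, take a path from $C\setminus\{g\}$ to $Z$ having only its first tile on $C$. One of the two arcs of $C$ from $g$ to this tile reaches distance $D$. The same argument on that arc gives a pump for $Z$, a contradiction. Hence all the cycles $C$ considered have diameter at most some $\delta_0=O(n)$.

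Suppose that the face containing $K$ is unbounded, and that a tile of $B$ is more than $4n+\delta_0$ to the east of the rectangle (the other directions are symmetric). The faces inside a cycle through this tile and $g$ are connected by common edges. Starting at this tile, add adjacent faces until their union $F$ has more than $4n$ edges. Then $F$ is $2$-connected and lies east of all the guards. Two of its steps have the same label. They differ by a vector $v\neq0$ of nonnegative abscissa. By Observation~\ref{obs:copy}, $F+v\subset\gamma$. It shares an edge with $F$, so $F+v\subset B$. Iterating gives a ladder, a contradiction.

Suppose finally that the face containing $K$ is bounded. If $B$ is infinite, the same argument, started far from this face, gives a ladder. If $B$ is finite, its outer face shows that its diameter is at most $\delta_0$. In all cases $B$ is finite, so all its faces are bounded by cycles, and $\delta=4n+\delta_0$ is suitable.
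\end{proof}

Hence $H\subset\gamma_{R_1+\delta}$, $Z\notin H$ and $z^*\notin\Bx(R_1)$. After a rotation, $x(z^*)>R_1$. The faces around a tile of a $2$-connected block are distinct, so Lemma~\ref{lem:faces} also gives the following.

\begin{corollary}\label{cor:detour}
A cycle of $H$ which surrounds $K$ is contained in $\Bx(s+\delta)$. Two neighbors of a tile $a$ in the same block of $H$ are joined by a path which avoids $a$ and stays within distance $\delta$ of $a$.
\end{corollary}

\begin{lemma}\label{lem:uturn}
Let $U$ be a subpath of a path $\Gamma$, contained in one block of $H$ and avoiding its entry. Suppose that no path which leaves $\Gamma$ to the left at a tile of $U$, and stays within distance $\delta$ of this tile, meets $\Gamma$ again. Then the ends of $U$ are not both more than $5n$ to the east of a tile of $U$. The same holds with right instead of left.
\end{lemma}

\begin{proof}
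Suppose that two steps of $U$ with the same label are followed in $U$ by different directions. Take the one which turns more to the left. Corollary~\ref{cor:detour} extends its next step into a short path coming back to its tail. The copy of this path at the other step contradicts the hypothesis. So each label of $U$ determines the next one, and $U$ is ultimately periodic, with preperiod and period of total length at most $4n$. If a period does not move west, no tile of $U$ is more than $5n$ west of its first tile. Otherwise, no tile is more than $5n$ west of its last tile.
\end{proof}

\subsubsection{Bounding the backtracking}

The idea of the next lemma is to copy a return to the west closer and closer to the seed. The copies are confined by the original path, so the return must be short.

\begin{lemma}\label{lem:guards}
There is $w_0=O(m)$ such that $H\subset\{x\ge-w_0\}$, and such that $x(y)-x(g_i)\le w_0$ for all $g_i\in H$ and $y\in B_1\cup\dots\cup B_i$.
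\end{lemma}

\begin{proof}
Let $c_0=s+6n+\delta+1$ and let $x_{\min}$ be the least abscissa in $H\cup K$. Writing $z=g_i$, we prove
\begin{equation}\label{eq:back}
x(y)-x(z)< c_0+n+2-x_{\min}.
\end{equation}
The proof does not use the direction of $z^*$, so it also holds with east and west exchanged. Apply that version to $z=z^*$. As $H\subset\{x\le R_1+\delta\}$ and $x(z^*)>R_1$, it gives $x_{\min}\ge-O(m)$. The lemma then follows from \eqref{eq:back}.

Suppose that \eqref{eq:back} fails. Then $x(y)\ge c_0+n+2$. We may assume that $y$ is easternmost in $B_1\cup\dots\cup B_i$. Take a path $\Pi$ from $r$ to $Z$ through $y$, and replace $y$ by the first tile of $\Pi$ with the same abscissa. Up to a reflection, $\Pi$ leaves $y$ to the north.

For $s\le c<x(y)$, the \emph{bottom step} of column $c$ is the lowest step of $\Pi[r,y]$ crossing the line $x=c+\frac12$. Its \emph{ray} goes south from its middle. For a bottom step $b$, consider the curve made of its ray, of $\Pi[b,y]$, and of the \emph{east ray} going east from $y$. Let $\Omega_b$ be its closed side which contains neither $K$ nor the tiles before $b$. If $b$ points east, $\Omega_b$ is on the right, and every bottom step $d$ further east comes later and points east. If $b$ points west, $\Omega_b$ is on the left, $\Pi[b,y]$ passes west of $K$, and every bottom step $d$ further west comes later and points west. In both cases $\Omega_d\subset\Omega_b$. Let $b_0$ be the bottom step of column $c_0$.

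\medskip\noindent\emph{Case 1: $b_0$ points west.}
Reroute $\Pi[b_0,y]$ along its ears in $\Omega_{b_0}$ until none is left. This terminates because $H$ is finite. Among the columns $c_0-n,\ldots,c_0$, two bottom steps $b$ and $d$, with $b$ first, have the same label. Let $P=\Pi[b,d]$.

The copy of $\Pi[d,y]$ at $b$ is shifted to the east and ends east of $y$, so it leaves $\Pi[b,y]$. Suppose that it leaves to the left. It avoids the ray of $b$, and also the ray going west from a westernmost tile of $\Pi[b,y]$. It cannot meet $\Pi[b,y]$ again, since this would give an ear. It is thus confined to $x\le x(y)$, which is absurd. So it leaves to the right, and by Observation~\ref{obs:word} the copy of $P^\infty$ at $d$ leaves $\Pi$ to the left.

Suppose that the first $k$ periods of $P^\infty$ form a path of $\gamma$ in $\Omega_b$ which avoids the ray of $b$. Their copy at $d$ avoids the ray of $d$ and the east ray. As there is no ear, it stays in $\Omega_d$ and belongs to $\gamma$. Hence the same property holds for $k+1$ periods, and $P^\infty\subset\gamma$.

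If $\Pi[d,y]$ contains some $g_j$, we can continue from $g_j$ to $Z$ and obtain a pump. Otherwise $\Pi[d,y]$ lies in one block. It reaches $x\le s$, so one of its maximal subpaths in $\{x\le s+5n+1\}$ contradicts Lemma~\ref{lem:uturn}. Indeed, a short path leaving this subpath to the left stays in $\Omega_d$, and would give an ear if it met $\Pi[d,y]$ again.

\medskip\noindent\emph{Case 2: $b_0$ points east.}
A \emph{right ear} is an ear which leaves $\Pi$ to the right between $b_0$ and $z$, avoids the ray of $b_0$, and ends at a later tile of $\Pi[b_0,z]$. None starts at or before $y$ and ends after $y$. Indeed, the resulting cycle would have its unbounded side on its right, as one sees at $y$. The beginning of $\Pi$ arrives on its left, so it would surround $K$, against Corollary~\ref{cor:detour}. Reroute $\Pi$ along right ears until none is left. It still passes through $y$ and leaves it to the north.

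Let $x_1$ be the least abscissa in $K\cup\Pi[r,y]$, and draw a \emph{west ray} from a point which attains it. Put $D=c_0+n+2-x_1$ and let $y'$ be the first tile after $y$ with $x(y')=x(y)-D$. It comes no later than $z$, and $x(y')\ge x_1$. So $\Pi[y,y']$ crosses neither horizontal ray. It stays on their north side and avoids the rays of the bottom steps.

A \emph{return} from an east-pointing bottom step $d$ is a path of $\gamma$ which starts with $d$, avoids its ray, and either equals $\Pi[d,y']$ or lies in $\Omega_d\cap\{x<x(y)\}$. Its \emph{depth} is the column of $d$ minus the abscissa of its last tile. We claim that if $U$ is a return from $d$, and $b$ is a bottom step between $b_0$ and $d$ with the same label as $d$, then the copy of $U$ at $b$ is a return.

Let $P=\Pi[b,d]$ and let $v$ be its displacement. If the copy is a prefix of $PU$ or leaves it to the right, then it stays in $\Omega_b$ and belongs to $\gamma$, because it avoids both rays of $\Omega_b$ and there is no right ear. Otherwise, by Observation~\ref{obs:word}, the copy of $P^\infty$ at $d$ leaves $\Pi$ to the right before $y'$. We show that this gives a pump.

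Let $k_0$ be least such that $k_0\|v\|$ exceeds the diameter of $H\cup K$. Suppose that the first $k\le k_0$ periods of $P^\infty$ form a path of $\gamma$ avoiding the ray of $b$, and let $W$ be their copy at $d$. Then $W\subset\Bx(R)$, and $W$ avoids the ray of $d$ and the west ray. So it cannot reach the rays of $b$ and $b_0$ without meeting $K\cup\Pi$ again after having left $\Pi$. Consider the first such meeting. If it is at a later tile of $\Pi$, we obtain a right ear. Otherwise it is in $K$ or before $d$, and $W$ forms a simple closed curve with a part of $K\cup\Pi$. The ray of $d$ shows that the right side of this curve is unbounded. The rest of $\Pi$ starts on its left, so it is enclosed. This is absurd since $\Pi$ leaves $\Bx(R)$.

So there is no such meeting, and the property extends to $k+1$ periods. Periods beyond the first $k_0+1$ are too far away to meet $H\cup K$, and periods at least $k_0$ apart are disjoint. Hence $\Pi[r,b]P^\infty$ is a path avoiding $K$. It belongs to $\gamma$ and gives a pump. This contradiction proves the claim.

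Start with the return of depth $D-1$ given by $\Pi$ at column $x(y)-1$. Copy it at the first bottom step from $b_0$ on which has the same label. Then prepend the part of $\Pi$ coming from the bottom step of the previous column, and repeat until $b_0$ is reached. Copying preserves the depth. Prepending decreases it by one and happens at most $n$ times. The final return ends at an abscissa at most $c_0-(D-1-n)<x_1$. But it ends at $y'$ or in $\Omega_{b_0}$, where $x\ge x_1$.
\end{proof}

\begin{lemma}\label{lem:path}
Some path $\Pi$ of $H$ from $r$ to $z^*$ has backtracking at most $w=O(m)$.
\end{lemma}

\begin{proof}
Let $M$ be the largest abscissa in $B_1\cup\dots\cup B_i$. It suffices to cross $B_i$ within $x\ge M-O(m)$. Put $X=M-w_0-\delta$. If $X\le s$, any path will do by Lemma~\ref{lem:guards}. Otherwise, by Lemmas~\ref{lem:faces} and~\ref{lem:guards}, the entry and the exit of $B_i$ are in $x\ge X$. Take a path between them and one of its excursions $\Gamma$ into $x<X$, with both ends on $x=X$.

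The excursion cuts the half-plane $x<X$ in two. Let $\Delta$ be the part which does not contain $K$. A guard $g_j\in\Delta$ with $j<i$ is reached from $K$ without meeting $\Gamma$, hence through a tile of abscissa at least $X$. By Lemma~\ref{lem:guards}, $x(g_j)\ge X-w_0$. Reroute $\Gamma$ along its ears in $\Delta$ until none is left. Then Lemma~\ref{lem:uturn} applies to its maximal subpaths in $x<X-w_0-\delta$. So $\Gamma$ stays in $x\ge X-w_0-\delta-5n-1$. Do this for each excursion and erase the loops.
\end{proof}

\subsubsection{Reusing a tile type}

Fix this path $\Pi$ and an integer $L=O(m)$, large compared with $w+\delta+n$. We consider the $4n+1$ columns $c$ with $s+w\le c\le s+w+4n$, and we take $R_1\ge s+w+4n+L$. We will associate with each column one of $4n$ keys, which determines the surroundings of $\Pi$ to the east of this column.

Fix $c$. The \emph{strip} is the graph induced by $\gamma$ on $c<x\le c+L$, without the vertical edges of the \emph{far line} $x=c+L$. A \emph{door} is an edge of $\gamma$ crossing $x=c+\frac12$. A \emph{bar} is a component of the strip which has a door and a tile on the far line. By planarity, the bars are ordered from bottom to top, consistently with their doors and with their tiles on the far line. A path is \emph{long} if it ends on the far line and its other tiles are west of it.

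A \emph{gate} is a long path $\pi$ of $\gamma$ from $r$ with the two following properties. First, it stays in $x>s$ after its first door. Second, if $A$ is the bar where it ends, the next bar $A^+$ above $A$ is disjoint from $\pi$ or does not exist. Let $e$ be the highest door of $\pi$ below all the doors of $A^+$. Choose a path in $A^+$ from its lowest door to the far line, called the \emph{shield}. The \emph{wall} is the vertical segment from $e$ to that door, or the ray going north from $e$ if $A^+$ does not exist.

The shield, the wall, the part of $\pi$ after $e$ and the far line bound a closed region $\mathcal D$. No piece of $\pi$ in the strip separates the wall from the far line, as it would cross the shield. So $\mathcal D$ is on the east side of the wall. Since $\mathcal D\subset\{x>s\}$, it contains neither $K$ nor the tiles of $\pi$ before $e$. In particular, $e$ points east and $\mathcal D$ is on the left of $\pi$.

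The \emph{trace} $\xi$ of the gate is the leftmost long path of $\gamma$ in $\mathcal D$ which starts with $e$ and stays within distance $N$ of $e$. Here paths are compared where they first separate. The integer $N$ only ensures that $\xi$ exists: we use finitely many gates, and take $N$ larger than the diameters of all their paths and bounded regions. Exchanging north and south defines \emph{mirror gates}.

\begin{lemma}\label{lem:trace}
The trace ends in $A$. If $A^+$ exists, it ends at the highest tile of $A$ on the far line. If the steps $e$ of two gates, on any columns, have the same label, then their traces are copies of each other.
\end{lemma}

\begin{proof}
A path of $\gamma$ which starts with $e$ and stays in $\mathcal D$ never meets the shield. Indeed, it would arrive from below, and the last door it used would be a door of $A^+$ no higher than $e$. So $\xi$ ends in $A$. If $A^+$ exists, a path of $A$ to a higher tile of the far line would branch off $\xi$ to the left inside $\mathcal D$, which is excluded.

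It also follows that a trace never enters the strip at or below $e$ and next leaves it above $e$, since it would have to cross the wall or the shield.

Suppose that the copy of one trace leaves another trace $\xi$ to the left. Follow it in the region bounded by $\xi$, the wall, the shield and the far line. It meets no guard there, so it belongs to $\gamma$ and does not meet the shield. By the previous paragraph, applied to its own gate, it does not cross the wall. Thus it meets $\xi$ again or reaches the far line. Both cases give a long path further left than $\xi$.
\end{proof}

Let $A_c$ be the bar containing the part of $\Pi$ between its last door and its first tile on the far line. The tiles of $\Pi$ before this part have abscissa at most $c+w$.

\begin{lemma}\label{lem:key}
There are columns $c<c'$, a vector $v$ of abscissa $c'-c$, and tiles $a\in A_c$ and $a+v\in A_{c'}$ with the following properties.
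\begin{enumerate}
\item Some path of $\gamma$ from $r$ to $a$ has no other tile in $A_c$. The same holds for $a+v$ and $A_{c'}$.
\item Let $W$ be a walk from $a$ in $x>c$ which never returns to $x\le c+w$ after reaching $x=c+L$. Then $W\subset\gamma$ if and only if $W+v\subset\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $c$. Let $\pi$ follow $\Pi$ up to its first tile in $A_c$ and then go to the far line inside $A_c$. Call this last part its \emph{strand}. Let $O_c$ be the set of tiles of the strip outside $A_c$ which are guards of the tiles of $A_c$ and are next to a position of $A_c$. They lie on $\pi$ before the strand. Let $o$ be the first of them. By symmetry, assume that $o$ is above the strand or that $O_c$ is empty. Let $A^+$ be the next bar above $A_c$. We define a step $e$ of $\pi$ and a walk $\rho_c$ of $\gamma$ from $e$ to $A_c$, in such a way that $o$ is not before $e$.

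\medskip\noindent\emph{First kind: $\pi$ is a gate.}
Let $e$ be its step and $\rho_c$ its trace. One can go from the upper side of the strand to $o$ through $A_c$, without crossing the boundary of $\mathcal D$. So $o\in\mathcal D$, and $o$ is not before $e$.

\medskip\noindent\emph{Second kind: $\pi$ meets $A^+$.}
Follow $\pi$ up to its first tile in $A^+$, then go to the far line inside $A^+$. This path avoids $A_c$, so it is a mirror gate. Let $e$ be its step and $\xi$ its trace. By Lemma~\ref{lem:trace}, $\xi$ ends at the lowest tile $q$ of $A^+$ on the far line.

Go from $q$, inside $A^+$, to the last tile of $\pi$ in $A^+$, and then follow $\pi$. With the far line, this path bounds a closed region $\mathcal D'\subset\{x>s\}$. Among the paths of $\gamma$ in $\mathcal D'$ which start at $q$ and meet the far line exactly at their two ends, let $\zeta$ cut off a minimal region. It ends below $q$, hence outside $A^+$. So it uses a door and ends in $A_c$. Put $\rho_c=\xi\zeta$.

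The first tile of $\pi$ in $\mathcal D'$ belongs to $A^+$. As before $o\in\mathcal D'$, so $o$ is not before $e$. For the same reason, every guard of $q$ in $\mathcal D'$ belongs to $A^+$, and therefore to $\xi$.

\medskip
In both kinds, $\pi[r,e]\rho_c$ leads from $r$ to $A_c$, so $O_c\subset\rho_c$. The \emph{key} of $c$ consists of the side of $o$, the kind, and the type of the head of $e$. Two columns $c<c'$ have the same key. Let $v$ be the vector between their steps.

We claim that $\rho_{c'}=\rho_c+v$. For the traces, this is Lemma~\ref{lem:trace}. In the second kind, translate one path $\zeta$ to the other column. It agrees with the trace there, so it belongs to $\gamma$ as long as it stays in $\mathcal D'$. If the two paths $\zeta$ differed, one would thus enter the region cut off by the other, and we would obtain a smaller region. This proves the claim.

Translate by $v$ a path of $A_c$ which starts at the end of $\rho_c$. Its first tile outside $\gamma$, if any, is at a guard of the end of $\rho_{c'}$. This guard belongs to $A_{c'}$ or to $O_{c'}$, so it is on $\rho_{c'}$. That is impossible, because the original path agrees with $\rho_c$. Hence $A_c+v\subset A_{c'}$, and equality holds by symmetry.

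Let $a$ be the first tile of $\rho_c$ in $A_c$. The first property follows. The guards of $a+v$ are then outside $A_{c'}$ and have abscissa at most $c'+w$. Let $W\subset\gamma$ be as in the second property. The first tile of $W+v$ outside $\gamma$ would come before the far line is reached, and so would be at a tile of $O_{c'}\subset\rho_{c'}$. This is again impossible. The converse is symmetric.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:pump}]
Extend the path from $r$ to $a$ of Lemma~\ref{lem:key} inside $A_c$, until it meets the part of $\Pi$ which defines $A_c$. The result consists of pieces and ears of $\Pi$ (stopped at the far line) which start before this part. By Lemma~\ref{lem:faces}, it lies in $x\le c+w+\delta$. Do the same for $a+v$ and $c'$.

These two connections and $\Pi$ give a walk $V$ of $\gamma$ from $a$ to $a+v$ in $c<x\le c'+2w+\delta$. They also give a walk $W$ of $\gamma$ from $a+v$ to $z^*$ in $x>c'$. The tile $z^*+v$ is outside $\Bx(R_1)$, so it is not one of the $g_i$ of $H$. By Corollary~\ref{cor:detour}, we can make $W$ avoid it. We stop $W$ at its first visit to $z^*$.

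The walks $V(V+v)\cdots(V+kv)(W+kv)$ have backtracking $O(w+\delta+n)$. By the choice of $L$, Lemma~\ref{lem:key} applies to them, and by induction on $k$ they all belong to $\gamma$. The same lemma gives $W-v\subset\gamma$.

Choose a path $P$ from $z^*-v$ to $z^*$ in $(W-v)\cup V\cup W$. Then $P\subset\gamma_R$ and $P+kv\subset\gamma$ for all $k\in\N$. Since $W-v$ and $V$ avoid $z^*$, all tiles of $P$ but the last are connected to $r$ in $\gamma\setminus\{z^*\}$. So any path of $\gamma$ from $z^*$ to $Z$ completes $P$ into a pump, a contradiction.
\end{proof}

\subsection{Study of the periodic assemblies}

This subsection makes the analysis of combs in \cite{DPS,MR} quantitative.

\subsubsection{Growing on a periodic path}

Consider a guarded assembly $\gamma$, a tile $Z\notin\gamma_R$, and the pump or the ladder given by Theorem~\ref{th:pump}. For a ladder, let $P$ be a path of $F$ between two tiles which differ by $v$. The tiles $t$ such that $t+kv\in\gamma$ for all large $k$ form a $v$-periodic assembly. Let $\beta$ be its component containing $P$; it is also $v$-periodic.

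Take a shortest subpath of $P$ whose ends differ by a nonzero multiple of $v$. It projects to a simple closed curve on the cylinder $\R^2/\Z v$, so this multiple is $\pm v$. Its translates form a bi-infinite path $\lambda\subset\beta$, which we order so that $p<p+v$. A tile $z$ \emph{dominates} another tile $a$ of $\beta$ if $a$ is not connected in $\beta\setminus\{z\}$ to the backward end of $\lambda$. A \emph{neck} is a tile which dominates a tile of $\lambda$. A neck lies on $\lambda$, dominates all later tiles of $\lambda$, and its translates by $\Z v$ are necks. A ladder produces no neck.

\begin{lemma}\label{lem:limit}
A tile $t\notin\beta$ which binds to $a\in\beta$ has the position of a tile dominating $a$. Hence Observation~\ref{obs:copy} holds in $\beta$, with dominating tiles as guards.
\end{lemma}

\begin{proof}
Otherwise, some path of $\beta$ joins $a$ to a tile $p\in\lambda$, and both this path and the part of $\lambda$ before $p$ avoid the position of $t$. For large $k$, the translate of this path by $kv$ is in $\gamma$. It is joined to $r$ along $\lambda$ while avoiding the position of $t+kv$, which is outside $K$. So $t+kv\in\gamma$ for all large $k$, and $t\in\beta$.
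\end{proof}

\begin{lemma}\label{lem:noneck}
If there is no neck, every path starting on $\lambda$ belongs to $\beta$. Let $B$ be the block of $\beta$ containing $\lambda$. The group of translations preserving $\beta$ and $B$ has at most $n$ orbits on $B$, and is generated by vectors of norm at most $n$.
\end{lemma}

\begin{proof}
No tile of $B$ is dominated, so every path starting in $B$ belongs to $\beta$. If two tiles of $B$ have the same type and differ by $u$, then $\beta+u=\beta$. The blocks $B$ and $B+u$ meet and are $v$-periodic, so they are equal. Thus the quotient of $B$ by the group has at most $n$ vertices. The displacements of its simple cycles generate the group.
\end{proof}

The \emph{teeth} of $\beta$ are the components of $\beta\setminus B$ if there is no neck, and those of $\beta\setminus\lambda$ otherwise. In the first case a tooth is attached to a single tile of $B$. In the second case all its attachments are between two necks $g$ and $g+v$, inclusive. In both cases a tooth is disjoint from its translates by nonzero multiples of $v$.

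\begin{lemma}\label{lem:neck}
Suppose that there is a neck.
\begin{enumerate}
\item If $p\in\lambda$, or a tile of a tooth attached at $p$, is next to $z\in\lambda$, then $p\le z+v$.
\item The path $Q$ of the pump belongs to $\beta$ and is dominated by a neck lying on $P$.
\item If $Z\notin\Bx(R)$, it has the same component in $\gamma\setminus\Bx(R)$ and in $\beta\setminus\Bx(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p>z+v$, the arc from $p$ to $z$ and its translate by $v$ are on the same side of $\lambda$ and have interleaved ends. So they cross, and a tooth meets its own translate. This proves the first point.

For any neck $z$, consider its last translate $z+jv$ which dominates $y$. It does not dominate $y-v$, so it lies on $P$. Hence $Q$ avoids it, and it dominates $Q$ as long as $Q$ stays in $\beta$.

Suppose that $Q$ first leaves $\beta$ after a tile $a$, at the position of $z\in\beta$. Then $z$ dominates $PQ$ up to $a$. In particular it dominates the first tile $p$ of $P$ on $\lambda$, so $z$ is a neck and $p>z$. As $z$ dominates $y-v$, we have $j\ge1$. If $Q[y,a]$ meets $\lambda$, its last tile on $\lambda$ is after $z+v$. Otherwise $a$ is in the tooth of $y$, which is attached at $p+v>z+v$. Both cases contradict the first point.

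The same $P$ gives a pump for every tile of the component of $Z$ in $\gamma\setminus\Bx(R)$, so this component is in $\beta$. Conversely, the guards of $Z$ are in $\Bx(R)$ or on $Q\subset\beta$. By Observation~\ref{obs:copy}, every path of $\beta\setminus\Bx(R)$ starting at $Z$ is in $\gamma$.
\end{proof}

By Lemmas~\ref{lem:limit} to~\ref{lem:neck}, each tooth is, up to a period of $\beta$, a guarded assembly of radius $O(m)$. Its root is any of its tiles bound to $B$, or to $\lambda$ if there is a neck. Its set $K$ is its attachment in the first case, and the positions of $\lambda[g-v,g+v]$ in the second.

\begin{lemma}\label{lem:period}
Suppose that $g$ is a neck and that all paths of $\beta$ from $g$ to $g+v$ lie in $\Bx(O(m))$. Then we can replace $v$ by a vector $v/j$ of norm at most $n$, and $\lambda$ by a path made of the translates of one of these paths, so that $\beta$ and $\lambda$ are $(v/j)$-periodic.
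\end{lemma}

\begin{proof}
By symmetry, suppose that the abscissa of $v$ exceeds $n$. Take for $\lambda$ the translates of the rightmost path from $g$ to $g+v$, so that $\lambda$ has no ear on its right. Its lowest steps on $n+1$ consecutive columns point east, and two of them have the same label. Let $v'$ be the vector between them.

If their continuations differ, the copy of one of them leaves $\lambda$ to the right at the other. It avoids the ray below that step, so it belongs to $\beta$ and never meets $\lambda$ again. It therefore lies in one tooth. This is absurd since it contains tiles which differ by $v$. Hence $\lambda$ is $v'$-periodic, and $v'$ is parallel to $v$ and shorter.

Tiles of $\lambda$ are dominated only by tiles of $\lambda$. By Lemma~\ref{lem:limit}, the translates by $\pm v'$ of the paths of $\beta$ starting on $\lambda$ are in $\beta$. So $\beta$ is $v'$-periodic too. Replace $v$ by the generator of $\Z v+\Z v'$ with the same direction, and repeat.
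\end{proof}

\subsubsection{Description of the teeth}

\begin{lemma}\label{lem:teeth}
Let $\gamma'$ be a tooth of $\beta$, seen as a guarded assembly of radius $O(m)$. For some $R'=O(m)$, it is the union of $\gamma'_{R'}$ and of pairwise disjoint \emph{tails} $\bigcup_{\ell\in\N}(E+\ell u)$. For each tail, $E\subset\gamma'_{R'}$ is connected and meets $E+u$, $\|u\|\le n$, and $u$ is not parallel to $v$. Moreover, every path of $\gamma'$ with both ends next to $K$ lies in $\Bx(R')$.
\end{lemma}

\begin{proof}
Let $R_0=O(m)$ be the radius given by Theorem~\ref{th:pump} for $\gamma'$, and let $Z'\notin\gamma'_{R_0}$. We obtain as above a $u$-periodic assembly $\beta'$ and a path $\lambda'$. Every finite part of $\beta'$ has a translate in $\gamma'$, so no two positions of $\beta'$ differ by a nonzero multiple of $v$. Hence $u$ is not parallel to $v$. Also $\beta'$ has a neck, since otherwise Lemma~\ref{lem:noneck} would give $\beta\subset\beta'$. In particular, $\beta'$ comes from a pump $P'Q'$.

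The positions of a tooth of $\beta'$ are distinct modulo $\Z u+\Z v$, so this tooth is finite. It has neither a pump nor a ladder, so its diameter is $O(m)$ by Theorem~\ref{th:pump}. Thus $\beta'=\bigcup_{\ell\in\Z}(E+\ell u)$, where $E$ is a period of $\lambda'$ between two necks together with its teeth, and has diameter $O(m)$. By Lemma~\ref{lem:period}, this remains true with $\|u\|\le n$.

Translate $E$ forward by a distance $O(m)$, so that the sets $E+\ell u$ with $\ell\in\N$ avoid $\Bx(R_0)$. Their union contains tiles of the forward translates of $P'$, whose guards are in $\Bx(R_0)$ or in $\beta'$. So this union is in $\gamma'$, and these translates join $E$ to the root within $\Bx(O(m))$. By Lemma~\ref{lem:neck}, $Q'$ lies in $\beta'$ beyond a neck of $P'$, and it cannot cross a neck twice. So either $Z'$ is in the tail, or $Q'\subset\Bx(O(m))$.

By Lemma~\ref{lem:neck}, a single $\beta'$ serves for a whole component of $\gamma'\setminus\Bx(R_0)$. We thus need at most one tail inside each component. Finally, an excursion of a path outside $\Bx(R_0)$ lies in one such $\beta'$ and cannot cross a neck twice, which gives the last assertion.
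\end{proof}

\subsubsection{Proving the main theorems}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:far}]
The components of $\alpha\setminus\sigma$ are guarded assemblies of radius $s+1$. Let $R=O(m)$ be given by Theorem~\ref{th:pump}. For each component $X$ of $\alpha\setminus\Bx(R)$, choose $Z\in X$ and construct $\beta$.

Suppose first that some $\beta$ has no neck. By Lemma~\ref{lem:noneck}, $\alpha\subset\beta$. As $\alpha$ is terminal, $\alpha=\beta$, and Theorem~\ref{th:far} follows. If the group of Lemma~\ref{lem:noneck} has rank $2$, it contains independent vectors $u,v$ of norm at most $n$. We use the periods $(\pm u,\pm v)$ at each tile of the parallelogram which they span. If it has rank $1$, let $v$ be its generator. Then $B$, which meets $\Bx(R)$, is covered by linear sets of period $\pm v$ with origins in $\Bx(O(m))$. By Lemma~\ref{lem:teeth}, the teeth are covered by such sets and by sets of periods $(\pm v,u)$. Each origin is used a bounded number of times.

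Suppose now that every $\beta$ has a neck, and fix $X$. The last assertion of Lemma~\ref{lem:teeth} allows us to apply Lemma~\ref{lem:period}, so we may assume $\|v\|\le n$. Lemma~\ref{lem:neck} then gives Theorem~\ref{th:far}.

Define the teeth with respect to the new $\lambda$, and apply Lemma~\ref{lem:teeth} to one tooth of each class modulo $v$, attached to a fixed period of $\lambda$ near the seed. Let $E_0$ be the union of this period and of the corresponding sets $\gamma'_{R'}$. It is connected, meets $E_0+v$, and lies in $\Bx(R_2)$ with $R_2=O(m)$. Each tile $t\in X$ belongs to a \emph{piece} $E_0+kv$, or to a piece $E+kv+\ell u$ of a translated tail, where $k\in\Z$, $\ell\in\N$ and $E\subset E_0$. A connected union of pieces which contains $t$ and avoids $\Bx(R)$ is contained in $X$.

Tiles of $\Bx(R+2R_2)$ are described by singletons, so assume that $t$ is outside this box. If $t\in E_0+kv$, the pieces $E_0+k'v$ which are beyond $\Bx(R)$ on the same side give a linear set of period $\pm v$ containing $t$. Otherwise, consider the compact convex set
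\[
S=\{(k',\ell')\in\R\times\R_{\ge0}:\ \|k'v+\ell'u\|\le R+R_2\}.
\]
It contains $(0,0)$ but not $(k,\ell)$, and pieces indexed outside $S$ avoid $\Bx(R)$.

If $S$ meets $\{k\}\times[0,\ell]$, the pieces of index $(k,\ell')$ above $S$ give a linear set of period $u$ containing $t$. Otherwise, assume $k>0$ by symmetry. Let $k^*$ be the largest first coordinate in $S\cap\{\ell'\le\ell\}$, and put $k_1=\lfloor k^*\rfloor+1$. By convexity $k_1\le k$. The pieces with $k'\ge k_1$ and $\ell'\le\ell$ are connected through the pieces $E_0+k'v$, so they are in $X$. There are two cases.
\begin{itemize}
\item If $(k^*,\ell)\in S$, we obtain a linear set of period $v$ with origin in the piece $(k_1,\ell)$.
\item Otherwise $k^*$ is attained at some $\ell^*<\ell$, and by convexity it is the largest first coordinate in all of $S$. We obtain a linear set of periods $v,u$ with origin in the piece $(k_1,\lceil\ell^*\rceil)$.
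\end{itemize}
In every case the linear set contains $t$, is contained in $X$, and has its origin in $\Bx(O(m))$. The origin determines $X$, hence $v$. When it lies in a tail, it also determines $u$. So each origin is used a bounded number of times, and there are $O(m^2)$ linear sets.
\end{proof}

\appendix

\section{Discussion about the bounds}\label{app}

None of the three bounds of Theorem~\ref{th:main} can be improved, apart from the hidden constants.

In a finite assembly all linear sets are singletons. A $k\times k$ square grows from a single tile with $2k-1$ types: $k$ types form a row, and the same column of $k-1$ further types grows above each of its tiles. This requires $\Omega(n^2)$ linear sets and an origin at distance $\Omega(n)$. Likewise, nine types suffice to form a seed which fills $\Bx(s)$ and exposes no glue. This requires $\Omega(s^2)$ linear sets and an origin at distance $s$.

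Finally, take $n$ types $t_0,\ldots,t_{n-1}$ whose only bonds join the east side of $t_i$ to the west side of $t_{i+1}$, with indices modulo $n$. From a single tile they assemble a bi-infinite row. Any finite description of this row uses a nonzero period, and this period has norm at least $n$.

\end{document}
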